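\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
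\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\La}{\Lambda}
\newcommand{\bLa}{\bar\Lambda}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf N_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf Z(#1)}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title{A Reduction Theorem for the Galois Refinements of Dade's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce Turull's refinement of Dade's projective conjecture, which keeps track of $p$-adic fields of values, local Schur indices and degrees modulo $p$, to a condition on finite simple groups. The proof adapts the method of $\cH$-triples of Navarro, Sp\"ath and Vallejo to characters of arbitrary defect. As an application, the refined conjecture holds at the prime $2$ for every finite group of order prime to $3$.
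\end{abstract}

\maketitle

\section*{Introduction}

In 1994, E.~C.~Dade proposed a local formula for the number of characters of each defect in a block (\cite{Da94}). It implies both the Alperin--McKay conjecture and Alperin's weight conjecture.

Let $p$ be a prime. Characters will take their values in $\bar\Q_p$. For an irreducible character $\psi$ of a finite group $H$, write $|H|/\psi(1)=p^{d(\psi)}r(\psi)$ with $r(\psi)$ prime to $p$. If $Z$ is a central $p$-subgroup of $G$, a {\bf $Z$-chain} $c$ of length $|c|=m\ge0$ is a chain $Z<P_1<\dots<P_m$ of $p$-subgroups of $G$. Its stabilizer is denoted by $G_c$.

\begin{conj}[Dade's projective conjecture]
Let $Z$ be a central $p$-subgroup of a finite group $G$, let $\lambda\in\Irr(Z)$, let $B$ be a $p$-block of $G$ whose defect groups properly contain $Z$, and let $d\ge0$. Let $\Irr^d(G_c,B,\lambda)$ be the set of $\psi\in\Irr(G_c|\lambda)$ with $d(\psi)=d$ whose block induces $B$. Then
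$$\sum_c(-1)^{|c|}\,|\Irr^d(G_c,B,\lambda)|=0\,,$$
where $c$ runs over the $Z$-chains up to $G$-conjugacy.
\end{conj}

After Isaacs and Navarro brought degrees modulo $p$ and Galois automorphisms into the McKay conjecture (\cite{IN02}, \cite{Na04}), corresponding refinements of Dade's conjecture were proposed by Uno and by Boltje (see \cite{Un04}, \cite{Tu17}). Turull added local Schur indices in \cite{Tu17}. Let $\inv(\psi)\in\Q/\Z$ be the Hasse invariant of the simple factor of $\Q_pH$ that belongs to $\psi$. Its order is the Schur index of $\psi$ over $\Q_p$.

\begin{conj}[The Dade--Turull conjecture]
In the situation above, let $r$ be an integer, let $\F$ be a finite extension of $\Q_p$, and let $s\in\Q/\Z$. Then the alternating sum still vanishes if one only counts the characters $\psi$ with
$$r(\psi)\equiv\pm r\pmod p,\qquad \Q_p(\psi)=\F,\qquad \inv(\psi)=s\,.$$
\end{conj}

For $p$-solvable groups, Dade's conjecture was proved by Robinson in \cite{Ro00}, and the refinement by Turull in \cite{Tu17}. Building on \cite{ER02}, Sp\"ath reduced the unrefined conjecture to simple groups in \cite{Sp17}, and Rossi did the same for her Character Triple Conjecture in \cite{Ros}. Reductions that allow for Galois automorphisms began with the Galois--McKay conjecture, for which Navarro, Sp\"ath and Vallejo introduced $\cH$-triples (\cite{NSV20}). Their method has since been applied to the blockwise weight conjecture by Feng, Fu and Zhou (\cite{FFZ}), and to the Alperin--McKay--Navarro conjecture by Chen (\cite{Ch26a}). These three theorems concern characters of height zero or Brauer characters. To our knowledge, no Galois refinement of Dade's conjecture has been reduced to simple groups, with or without Schur indices. We give such a reduction.

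\begin{thmA}
Let $G$ be a finite group and let $p$ be a prime. Suppose that every non-abelian simple section of $G$ of order divisible by $p$ satisfies the inductive Dade--Turull condition for $p$ (Definition \ref{inductive}). Then the Dade--Turull conjecture holds for $G$ and $p$.
\end{thmA}

Theorem A does not prove the conjecture for all groups, and we verify the inductive condition for two families only. This already gives new cases, with no restriction on the abelian composition factors.

\begin{corB}
The Dade--Turull conjecture holds for $p=2$ for every finite group whose non-abelian composition factors are groups $\SL_2(2^f)$ or Suzuki groups. In particular, it holds for $p=2$ for every finite group of order prime to $3$.
\end{corB}

The idea that we take from \cite{NSV20} is to do Clifford theory with the stabilizer of a character in the product of the group and the Galois group. In Section \ref{crossed} we build the Galois group into the finite group itself, by working with crossed products over $p$-adic rings. We retain the whole group of semilinear operators attached to an $\cH$-triple, in the spirit of \cite{Tu09} and \cite{La16}, and this controls the Schur indices. Blocks are followed through their central characters. As a result we can argue by induction on the order of a normal subgroup, and normal $p$-subgroups need no Clifford theory. In Section \ref{new} we study characters over a character of defect zero. The inductive condition is stated in Section \ref{condition}, Theorem A is proved in Section \ref{reduction}, and Corollary B in Section \ref{examples}. We do not use the recent proofs of the McKay conjecture (\cite{CS26}) and of the blockwise weight conjecture (\cite{OA26}).

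\section{Crossed orders}\label{crossed}

Let $|\cdot|$ be the absolute value of $\bar\Q_p$, and let $a\mapsto a^*\in\bar\F_p$ be the reduction map on its valuation ring. We fix a finite extension $K\subseteq\bar\Q_p$ of $\Q_p$, with valuation ring $\cO_K$.

\begin{defi}
A {\bf crossed order} on a finite group $G$ is a $G$-graded $\cO_K$-algebra $\La=\bigoplus_{g\in G}\La_g$ such that every $\La_g$ contains a unit, and $\La_1=\cO$ is the valuation ring of a finite extension $L$ of $K$.
\end{defi}

Let $\fp$ be the maximal ideal of $\cO$, and put $k=\cO/\fp$ and $\bLa=\La/\fp\La$. The homogeneous units of $\La$ form an extension of $G$ by $\cO^\times$, and $\hat g$ will denote one of degree $g$. Conjugation by $\hat g$ induces an automorphism $\sigma_g$ of $L$ over $K$. We write $G_0$ for the kernel of $g\mapsto\sigma_g$.

For $H\le G$, let $\La_H=\bigoplus_{h\in H}\La_h$, and let $A_H=K\otimes_{\cO_K}\La_H$, a semisimple $K$-algebra. For $z=\sum z_g\in\La$ and a subset $H$ of $G$, put $z_H=\sum_{h\in H}z_h$. If $z\in\zent\La$, then $z=z_{G_0}$, and $z_H\in\zent{\La_H}$ for every subgroup $H$.

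Let $\Irr(H)$ be the set of isomorphism classes of simple $\bar\Q_p\otimes_KA_H$-modules. Each $\psi\in\Irr(H)$ has a dimension $\psi(1)$, a central character $\omega_\psi\colon\zent{A_H}\to\bar\Q_p$ with image $K(\psi)$, and the Hasse invariant $\inv(\psi)$ of the corresponding simple factor of $A_H$. Let $\nu(a)$ be the class of $a\in\Q^\times$ in $\Q_p^\times/\pm(1+p\Z_p)$. The {\bf type} of $\psi$ is
$$\big(K(\psi),\ \inv(\psi),\ \nu(|H|/\psi(1)),\ w_\psi\big),$$
where $w_\psi\colon\zent\La\to\bar\F_p$ is given by $w_\psi(z)=\omega_\psi(z_H)^*$. For $\mathcal X\subseteq\Irr(H)$, we write $[\mathcal X]$ for the formal sum of the types of its elements. This is unchanged by $G$-conjugation. An identity between types for a crossed order $\La'$ yields one for $\La$ if we compose the last entries with a map $\zent\La\to\zent{\La'}$. We use this without comment for the maps $z\mapsto z_H$.

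If $J\le G_0$, then $A_J$ is a twisted group algebra over $L$, so $\theta(1)$ divides $|J|$ for $\theta\in\Irr(J)$. We say that $\theta$ has {\bf defect zero} if $p$ does not divide $|J|/\theta(1)$. If also $J\nor H$, then $\Irr(H|\dz(J))$ is the set of $\psi\in\Irr(H)$ whose restriction to $J$ has a constituent of defect zero.

\medskip

For a finite group $M$, let $\cC(M)$ be the set of chains of non-trivial $p$-subgroups of $M$, including the empty chain. If $H$ acts on $M$, let $s(M,H)=\sum(-1)^{|c|}$, summed over the $H$-invariant $c\in\cC(M)$. We obtain the same number if we only use elementary abelian subgroups, or only radical subgroups, and $s(M,H)=0$ if $\mathbf O_p(M)\ne1$. (See \cite{TW91}; the homotopy equivalences there are equivariant for automorphisms.)

For $M\nor G$ with $M\le G_0$, put
$$\Sigma(\La,M)=\sum_{c\in\cC(M)/G}(-1)^{|c|}\,[\Irr(G_c)]\,.$$
We shall be concerned with the statement
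\begin{equation}\tag*{$\mathbf D(\La,M)$}
\Sigma(\La,M)=[\Irr(G|\dz(M))]\,.
\end{equation}
A virtual $G$-set is determined by its numbers of fixed points. Hence, in computing $\Sigma(\La,M)$, we may replace $\cC(M)$ by any finite $G$-set with signs in which the signed number of $H$-fixed points is $s(M,H)$ for all $H\le G$.

We call $\La$ {\bf split} if $L$ splits $A_J$ and $k$ splits $\bLa_J$ for all $J\le G_0$.

\begin{lem}\label{split}
In proving $\mathbf D(\La,M)$ we may assume, without changing $M$, that $\La$ is split and that $L$ contains any given finite extension of $\Q_p$.
\end{lem}

\begin{proof}
Let $L'\supseteq L$ be a large finite Galois extension of $K$, with valuation ring $\cO'$, and let $n=[L':L]$. Put
$$G^\sharp=\{(g,\sigma)\in G\times\Gal(L'/K)\mid\sigma|_L=\sigma_g\},\qquad \La^\sharp_{(g,\sigma)}=\cO'\otimes_\cO\La_g\,,$$
with product $(a\otimes x)(b\otimes y)=a\sigma(b)\otimes xy$ for $a\otimes x$ of degree $(g,\sigma)$. Then $\La^\sharp$ is a crossed order on $G^\sharp$ with $G^\sharp_0=G_0\times1$, and it is split if $L'$ is large enough. We identify $M$ with $M\times1$.

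The preimage $H^\sharp$ of $H\le G$ has order $n|H|$. The same formula makes $A^\sharp_{H^\sharp}$ act on the free right $A_H$-module $L'\otimes_LA_H$. The kernel of this action is $H$-graded, and its component of degree $1$ is an ideal of the simple algebra $L'\rtimes\Gal(L'/L)$, so it is zero. Comparing dimensions, we get $A^\sharp_{H^\sharp}\cong\Mat_n(A_H)$. For $z\in\zent\La$, the element $z^\sharp=\sum1\otimes z_g$ of $\La^\sharp_{G_0\times1}$ is central in $\La^\sharp$, and $z^\sharp_{H^\sharp}$ corresponds to $z_H$. We obtain bijections $\psi\mapsto\psi^\sharp$ with $\psi^\sharp(1)=n\psi(1)$ that preserve types. For $H=G$, the restrictions of $\psi$ and $\psi^\sharp$ to $M$ have constituents of the same degrees, as $A^\sharp_M=L'\otimes_LA_M$. Thus $\mathbf D(\La^\sharp,M)$ implies $\mathbf D(\La,M)$.
\end{proof}

Let $\La$ be split and $J\le G_0$. We write $\Irr_L(J)$ for the set of simple $A_J$-modules, $\dz(J)$ for the subset of those of defect zero, and $e_\theta$ for the central idempotent of $\theta\in\Irr_L(J)$. If $J\nor H$, then $H$ acts on $\Irr_L(J)$ by conjugation, and $\Irr(H|\theta)$ is the set of $\psi$ on which $e_\theta$ acts non-trivially. When we start from a group ring $\Z_pG$, Lemma \ref{split} replaces $G$ by $G\times\Gal(L/\Q_p)$. The stabilizer of $\theta$ is then a finite version of the group $(G\times\cH)_\theta$ of \cite{NSV20}.

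\begin{lem}\label{clifford}
Let $\La$ be split, let $J\nor H\le G$ with $J\le G_0$, and let $\theta\in\Irr_L(J)$. Then induction is a type-preserving bijection $\Irr(H_\theta|\theta)\to\Irr(H|\theta)$.
\end{lem}

\begin{proof}
We have $e_\theta A_He_\theta=A_{H_\theta}e_\theta$, so the ideal of $A_H$ generated by $e_\theta$ is a matrix algebra of degree $|H:H_\theta|$ over $A_{H_\theta}e_\theta$. For $z\in\zent\La$ we have $z_He_\theta=e_\theta z_He_\theta=z_{H_\theta}e_\theta$.
\end{proof}

\section{Crossed orders over characters of defect zero}\label{new}

Let $\fA$ be a $K$-algebra graded by a finite group $Y$, with a unit in each component, and with $\fA_1=\End_L(V)$. By the Skolem--Noether theorem, for each homogeneous unit $x$ there is a semilinear bijection $t$ of $V$ with $tat^{-1}=xax^{-1}$ for all $a\in\fA_1$. We call $t$ an {\bf operator for} $x$. It is unique up to $L^\times$. Fix a basis of $V$, of size $d$, and write $t=t_0\sigma$, where $t_0\in\fA_1^\times$ and $\sigma$ is a field automorphism acting on coordinates. Put $[x,t]=t_0^{-1}x$.

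\begin{lem}\label{bracket}
Let $\fB$ be the centralizer of $\Mat_d(K)$ in $\fA$. Then $\fA=\Mat_d(K)\otimes_K\fB$, the algebra $\fB$ is $Y$-graded with $\fB_1=L$, and its homogeneous units are the elements $[x,t]$. We have
$$[x,t][x_1,t_1]=[xx_1,tt_1],\qquad[x,at]=a^{-1}[x,t],\qquad[b,b]=1$$
for $a\in L^\times$ and $b\in\fA_1^\times$. If $t$ is linear, then $[x,t]=t^{-1}x$ centralizes $\fA_1$. The same holds with $\cO_K$, $\cO$ and an $\cO$-lattice $V$ in place of $K$, $L$ and a vector space.
\end{lem}

\begin{proof}
The elements $x$ and $t_0$ act in the same way on $\Mat_d(K)$, so $[x,t]\in\fB$. Write $t_1=t_{10}\sigma_1$. Then $xt_{10}^{-1}x^{-1}=t_0\sigma(t_{10})^{-1}t_0^{-1}$, so $[x,t][x_1,t_1]=(t_0\sigma(t_{10}))^{-1}xx_1=[xx_1,tt_1]$. The rest is immediate. For lattices, recall that the $\cO$-algebra automorphisms of $\Mat_d(\cO)$ are inner.
\end{proof}

In the rest of this section $\La$ is split. Let $N\le G_0$ and let $\theta\in\Irr_L(N)$ be afforded by a lattice $V$. Computing the trace of $a\in A_Ne_\theta$ on the regular module, we see that its component of degree $1$ is
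\begin{equation}\label{fourier}
a_1=\frac{\theta(1)}{|N|}\tr_V(a)\,.
\end{equation}
Suppose that $\theta\in\dz(N)$. Applying \eqref{fourier} to the elements $a\hat n^{-1}$ gives $e_\theta\in\La_N$ and $\La_Ne_\theta=\End_\cO(V)$. As for group algebras, $\theta\mapsto\bar e_\theta$ is a bijection from $\dz(N)$ onto the blocks of defect zero of $\bLa_N$.

If $N\nor T\le G$ and $\theta$ is $T$-invariant, then Lemma \ref{bracket} gives
$$\La_Te_\theta=\Mat_{\theta(1)}(\cO_K)\otimes\La^\theta$$
for a crossed order $\La^\theta$ on $T/N$. For $N\le H\le T$ we obtain a bijection $\psi\mapsto\bar\psi$ from $\Irr(H|\theta)$ onto the set $\Irr(H/N)$ of $\La^\theta$. It preserves fields and Hasse invariants, and
\begin{equation}\label{transfer}
\frac{|H|}{\psi(1)}=\frac{|N|}{\theta(1)}\cdot\frac{|H/N|}{\bar\psi(1)},\qquad w_\psi(z)=w_{\bar\psi}(z_Te_\theta)\,.
\end{equation}
So there is an additive map $\iota_\theta$, independent of $H$, that sends the type of $\bar\psi$ to the type of $\psi$.

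\begin{lem}\label{dzsum}
Let $N\le M\le G_0$, with $N$ and $M$ normal in $G$. Then
$$[\Irr(G|\dz(M))]=\sum_{\theta\in\dz(N)/G}\iota_\theta\,[\Irr(G_\theta/N\,|\dz(M_\theta/N))]\,.$$
\end{lem}

\begin{proof}
Let $\chi\in\Irr_L(M)$ lie over $\theta\in\Irr_L(N)$, with Clifford correspondent $\chi_0$. Then $|M|/\chi(1)$ is the product of the integers $|N|/\theta(1)$ and $|M_\theta/N|\,\theta(1)/\chi_0(1)$. So $\chi$ has defect zero if and only if both $\theta$ and $\bar\chi_0$ do. Now apply Lemma \ref{clifford}.
\end{proof}

The next lemma is a semilinear form of a case of the splitting theorem of Dade and Puig (see \cite{Pu86}). For a $kQ$-module $W$, we write $W(Q)$ for its Brauer quotient. If $W$ and $W'$ are permutation modules, then $(W\otimes W')(Q)=W(Q)\otimes W'(Q)$ and $\End(W)(Q)=\End(W(Q))$ (see \cite[\S\S27--28]{Th95}).

We use two results of Dade (\cite{Da78}). First, if $U$ and $W$ are capped endo-permutation $kQ$-modules with the same class in the Dade group, then $U\otimes W^*$ is a permutation module. Second, the Dade group of an abelian $p$-group $Q$ is the direct sum, over the subgroups $R<Q$, of the cyclic groups generated by the inflated syzygies $\Omega_{Q/R}(k)$.

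\begin{lem}\label{dade}
Let a finite group $Y$ act on $k$, and let $Q\nor Y$ be an abelian $p$-subgroup acting trivially. Let $D$ be an extension of $Y$ by $k^\times$ that acts semilinearly on a $k$-space $U$, with $k^\times$ acting by scalars. Identify $Q$ with the Sylow $p$-subgroup of its preimage in $D$. Suppose that $\End(U)$ is a permutation $kQ$-module with $\End(U)(Q)=k$, and let $\beta\colon\End(U)^Q\to k$ be the Brauer map. Then there is a homomorphic section $y\mapsto d_y$ of $D\to Y$ such that $\beta(d_y)=1$ whenever $y\in\cent YQ$ acts trivially on $k$.
\end{lem}

\begin{proof}
Write the class of $U$ as $\sum_{R<Q}n_R[\Omega_{Q/R}(k)]$. It is fixed by the simultaneous action of $Y$ on $Q$ and on $k$, and the generators are defined over $\F_p$. So we can choose the integers $n_R$ constant on $Y$-orbits. Let $W_R$ be the $n_R$-th syzygy of the trivial $\F_p[\norm YR/R]$-module. Its restriction to $Q/R$ is the sum of $\Omega^{n_R}_{Q/R}(\F_p)$ and a free module. Hence $\End(W_R)$ is a permutation $Q$-module with $\End(W_R)(Q)=\F_p$.

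An element $y\in\cent YQ$ acts on a projective or injective resolution of $\F_p$ as a chain map of $Q/R$-modules that lifts the identity. So $y-1$, acting on $W_R$, factors through a projective $Q/R$-module. Thus $y$ has image $1$ in $\End(W_R)(Q)$.

Induce $W_R$ tensorially from $\norm YR$ to $Y$, and let $W$ be the tensor product of these modules over representatives $R$ of the $Y$-orbits. On the normal subgroup $\cent YQ$, which normalizes every $R$, the module $W$ is the tensor product of the conjugates of the $W_R$. Therefore $k\otimes W$ and $U$ have the same class, $\End(W)(Q)=\F_p$, and every $y\in\cent YQ$ has image $1$ in $\End(W)(Q)$.

It follows that $U\otimes_{\F_p}W^*$ is a permutation $kQ$-module whose Brauer quotient has dimension $1$. The group $D$ acts semilinearly on this line. The stabilizer of a non-zero vector is a complement to $k^\times$, and this defines the section. If $y\in\cent YQ$ acts trivially on $k$, then $d_y$ acts on the line as the scalar $\beta(d_y)$, so $\beta(d_y)=1$.
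\end{proof}

We now compare the characters over Dade--Glauberman--Nagao correspondents. Results of this kind with Galois action are due to Turull (\cite{Tu08}), Fu (\cite{Fu}) and Chen (\cite{Ch26b}). We prove the version for crossed orders that we need.

\begin{thm}\label{dgn}
Let $\La$ be split. Let $N\le P$ be normal subgroups of $X\le G$, with $P\le G_0$ and $P/N$ an elementary abelian $p$-group. Then
$$\sum_\theta[\Irr(X_\theta|\theta)]=\sum_{(Q,\varphi)}[\Irr(X_{Q,\varphi}|\varphi)]\,.$$
Here $\theta$ runs over the $P$-invariant elements of $\dz(N)$, and $(Q,\varphi)$ over the pairs consisting of a complement $Q$ to $N$ in $P$ and some $\varphi\in\dz(\cent NQ)$, both up to $X$-conjugacy.
\end{thm}

\begin{proof}
We may assume that $N<P$. A $p$-subgroup $Q$ of $G_0$ lifts uniquely to a group of homogeneous units of $\bLa$, because $k^\times$ is a $p'$-group. Under conjugation by this lift, $\bLa_{G_0}$ is a permutation module, $\bLa_{\cent{G_0}Q}$ is fixed pointwise, and the Brauer homomorphism $\Br_Q$ is truncation to $\cent{G_0}Q$.

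\step{Step 1. The correspondence.}

The algebra $\bLa_P$ is a direct factor of the group algebra of a central extension of $P$ by $k^\times$, so the Dade--Glauberman--Nagao correspondence applies (\cite[V.12]{NT89}). It is a case of Brauer's first main theorem, and it says the following. For each $P$-invariant $\theta\in\dz(N)$ there is a complement $Q$, unique up to $N$-conjugacy, with $\Br_Q(\bar e_\theta)\neq0$. Moreover $\Br_Q(\bar e_\theta)=\bar e_\varphi$ for some $\varphi\in\dz(\cent NQ)$, and $\theta\mapsto(Q,\varphi)$ is a bijection onto the $N$-classes of pairs. This bijection is clearly $X$-equivariant.

Fix corresponding $\theta$ and $(Q,\varphi)$. Put $C=\cent NQ=\norm NQ$, $T=X_\theta$, $T'=X_{Q,\varphi}$, $e=e_\theta$ and $f=e_\varphi$. Then $T=NT'$, and we identify $T/N$ with $Y=T'/C$. The image of $Q$ is normal in $Y$, and we call it $Q$ again. We must show that $[\Irr(T|\theta)]=[\Irr(T'|\varphi)]$.

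\step{Step 2. We have $\nu(|N|/\theta(1))=\nu(|C|/\varphi(1))$.}

Let $V$ and $V'$ be lattices affording $\theta$ and $\varphi$. Let $U=\Hom_{\La_C}(V',V)$, of rank $m$ say, so that $fV=V'\otimes U$. Then
$$\bar f\bLa_N\bar e\bar f=\End(\bar V')\otimes\End(\bar U)\,,$$
and $Q$ acts trivially on the first factor. The left side is a direct summand of a permutation $kQ$-module, and its Brauer quotient is $\bLa_C\bar f=\End(\bar V')$. Hence $\End(\bar U)$ is a permutation module with $\End(\bar U)(Q)=k$. In particular $m^2\equiv1\pmod p$. With $\beta$ as in Lemma \ref{dade}, we have
\begin{equation}\label{brauer}
\Br_Q(a\otimes u)=\beta(u)\,a\qquad\text{for }a\in\End(\bar V'),\ u\in\End(\bar U)^Q.
\end{equation}
Let $j$ be a primitive idempotent of $\La_Cf$. Since $\Br_Q(\bar j\bar e)=\bar j$, the components of degree $1$ of $je$ and $j$ are congruent modulo $\fp$. By \eqref{fourier}, $m\,\theta(1)/|N|\equiv\varphi(1)/|C|$. Both sides are units and $m\equiv\pm1\pmod p$, so the step follows.

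\step{Step 3. There is a graded isomorphism $\Phi\colon\La^\theta\to\La^\varphi$.}

Let $x$ be a homogeneous unit of $\La_{T'}$ whose degree has image $y\in Y$. Let $t$ and $t'$ be operators for $xe$ on $V$ and for $xf$ on $V'$. Then $\langle t,t'\rangle\colon u\mapsto tut'^{-1}$ is a semilinear automorphism of $U$. If $x\in\La_C$ and $t$, $t'$ are the actions of $x$, then $\langle t,t'\rangle=1$. Hence the pairs $(y,\langle t,t'\rangle)$ form an extension $\mathcal D$ of $Y$ by $\cO^\times$. Lemma \ref{dade} applies to the action of $\mathcal D/(1+\fp)$ on $\bar U$, and gives a section of $\mathcal D/(1+\fp)\to Y$.

We claim that this section lifts to $\mathcal D$. Arbitrary lifts have a factor set $\eta$ with values in $1+\fp$. Taking determinants, $\eta^m$ is the coboundary of a function $Y\to\cO^\times$. The group $1+\fp$ is a $Y$-equivariant direct factor of $\cO^\times$, and it is uniquely $m$-divisible. So $\eta$ is the coboundary of a function $Y\to1+\fp$, which proves the claim. Let $y\mapsto(y,d_y)$ be a lifted section.

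Define $\Phi([xe,t])=[xf,t']$ whenever $\langle t,t'\rangle=d_y$. Multiplying $t$ by a scalar multiplies $t'$ by the same scalar. Multiplying $x$, $t$ and $t'$ by a homogeneous unit of $\La_C$ changes neither side. So $\Phi$ is well defined. By Lemma \ref{bracket}, it is an isomorphism between the groups of homogeneous units which is the identity on $\cO^\times$ and on $Y$. Hence it extends to an isomorphism of crossed orders.

\step{Final step.}

By \eqref{transfer} and Step 2, it remains to show that for $z\in\zent\La$ the central element
$$\delta=\Phi(z_Te)-z_{T'}f$$
of $\La^\varphi$ is nilpotent modulo $\fp$. It is supported on the kernel $Y_0$ of the action of $Y$ on $L$.

Suppose that $y\in Y_0$ centralizes $Q$, and let $g\in T'$ have image $y$. Since $Q\cap N=1$, we have $gN\cap T'=gN\cap\cent GQ=gC$. Take $x=\hat g$, and operators with $\langle t,t'\rangle=d_y$. They are linear, so $t\in\La_Ne$ and $t'\in\La_Cf$. Write $z_{gN}e=a\,t^{-1}xe$ with $a\in\cO$. The element $\bar x$ commutes with $Q$. So $Q$ acts on $\bar t$ by a homomorphism $Q\to k^\times$, that is, trivially. Also $t$ commutes with $f$ and acts on $fV$ as $t'\otimes d_y$. By \eqref{brauer} and Lemma \ref{dade}, $\Br_Q(\bar t)=\Br_Q(\bar f\bar t)=\bar t'$. Therefore
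$$\bar z_{gC}\bar f=\Br_Q(\bar z_{gN}\bar e)=\bar a\,\bar t'^{-1}\bar x\bar f\,,$$
which says that $\bar\delta_y=0$.

The lift of $Q$ to $\bLa^\varphi$ is normalized by all homogeneous units. So the elements $q-1$, for $q\in Q$, generate a nilpotent ideal of $\bLa^\varphi_{Y_0}$. Modulo this ideal, the components of $\bar\delta$ at $Q$-conjugate elements of $Y_0$ are equal. The $Q$-orbits on the support of $\bar\delta$ have length divisible by $p$, so $\bar\delta$ lies in the ideal.
\end{proof}

\section{The inductive Dade--Turull condition}\label{condition}

Let $S$ be a non-abelian simple group of order divisible by $p$, and let $X$ be its universal covering group. Recall that $\Aut(X)=\Aut(S)$. Let $E$ be the field obtained from $\Q_p$ by adjoining the $|X|$-th roots of unity, and let
$$\Gamma=\Aut(X)\times\Gal(E/\Q_p)\,.$$
Let $\cC$ be $\cC(S)$, or its subset of chains of elementary abelian subgroups, or its subset of chains of radical subgroups.

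We consider $EX$-modules $I=\bigoplus_{c\in\cC}I(c)$ with $xI(c)=I(xc)$ for $x\in X$. The simple objects are induced from the pairs $(c,\theta)$ with $\theta\in\Irr(X_c)$. They are absolutely simple, and they are parametrized by the set $\cU$ of $X$-orbits of such pairs. For $u\in\cU$, represented by $(c,\theta)$, let $I_u$ be the corresponding module and put
$$n(u)=|S|/\dim I_u=|S_c|/\theta(1)\,.$$
Let $\cU_0$ consist of those $u$ for which $c$ is empty and $p\nmid n(u)$. Let $\cU_+$ and $\cU_-$ consist of the remaining $u$ with $|c|$ even and odd, respectively.

The group $\Gamma$ acts on $\cU$. For $\gamma=(\alpha,\sigma)\in\Gamma$, a {\bf $\gamma$-map} from $u$ is a $\sigma$-semilinear bijection $t\colon I_u\to I_{\gamma u}$ such that $tx=\alpha(x)t$ and $tI_u(c)=I_{\gamma u}(\alpha c)$ for all $x$ and $c$. It exists, and it is unique up to $E^\times$. The action of $x\in X$ on $I_u$ is an example, with $\alpha$ inner and $\sigma=1$.

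Suppose that $\gamma=(\alpha,1)$ fixes $u$. Then a power of $t$ is scalar, so all the eigenvalues of $t$ have the same absolute value, which we denote by $|t|$. We put
$$\omega(t)=|S:\cent S\alpha|\,\frac{\tr(t)}{\dim I_u}\,.$$

\begin{defi}\label{inductive}
The group $S$ satisfies the {\bf inductive Dade--Turull condition} for $p$ if, for one of the three choices of $\cC$, there are a $\Gamma$-equivariant bijection $u\mapsto u'$ from $\cU_+$ onto $\cU_-$, and bijections $t\mapsto t'$ from the $\gamma$-maps from $u$ onto the $\gamma$-maps from $u'$, for all $u\in\cU_+$ and $\gamma\in\Gamma$, with the following properties.
\begin{enumerate}
\item[(i)] $\nu(n(u))=\nu(n(u'))$.
\item[(ii)] $(t_2t_1)'=t_2't_1'$ for composable maps, and $(at)'=at'$ for $a\in E^\times$. The action of each $x\in X$ on $I_u$ corresponds to its action on $I_{u'}$.
\item[(iii)] $|\omega(t)-\omega(t')|<|t|$ whenever $t$ is an $(\alpha,1)$-map from $u$ to itself.
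\end{enumerate}
\end{defi}

Condition (ii) is modelled on the relation $\ge_c$ between $\cH$-triples in \cite{NSV20}. It also requires compatibility with products of Galois automorphisms. It implies that $u$ and $u'$ lie over the same character of $\zent X$, and that $|t|=|t'|$. Condition (iii) is the analogue of the condition on blocks in \cite{NS14} and \cite{Sp17}.

It is enough to define $t\mapsto t'$ for $\gamma\in\Gamma_u$, for one $u$ in each $\Gamma$-orbit. Indeed, for each other point $\gamma u$ of the orbit we may choose one $\gamma$-map from $u$ and one from $u'$, and let them correspond.

\begin{lem}\label{integral}
If $u\notin\cU_0$, then $p$ divides $n(u)$. For every $u$ and every $(\alpha,1)$-map $t$ from $u$ to itself, $|\omega(t)|\le|t|$.
\end{lem}

\begin{proof}
If $c$ is not empty, then $S_c$ has a normal $p$-subgroup $R\ne1$. Let $\eta$ be a character of the preimage of $R$ that lies under $\theta$. Then $\eta(1)^2\le|R|$, and $\theta(1)/\eta(1)$ divides $|S_c:R|$. This gives the first claim.

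For the second, we may assume that $\tr(t)\ne0$ and, after extending scalars and rescaling, that $t$ has finite order. For $x\in\cent S\alpha$, the conjugate $xtx^{-1}$ is a scalar multiple of $t$ with the same trace, so it equals $t$. Let $p_c$ be the projection onto $I_u(c)$. The operator
$$\sum_{x\in S/\cent S\alpha}\ \sum_cp_c\,xtx^{-1}p_c$$
commutes with $X$ and with the $p_c$. So it is a scalar, and its trace shows that the scalar is $\omega(t)$. It preserves any graded lattice that is stable under the finite group generated by $X$ and $t$.
\end{proof}

The next result plays the role of the wreath product and butterfly theorems of \cite{NSV20}; see also \cite{Ma96}. The sum over flags in its proof is the usual description of tensor induction of a virtual $G$-set.

\begin{thm}\label{power}
Let $\La$ be a crossed order on $G$, and let $M\nor G$ with $M\le G_0$ and $M\cong S^m$. If $S$ satisfies the inductive Dade--Turull condition for $p$, then $\mathbf D(\La,M)$ holds.
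\end{thm}

\begin{proof}
By Lemma \ref{split}, we may assume that $\La$ is split and $E\subseteq L$. Identify $M$ with $S^m$. Each $g\in G$ induces an element $\alpha_g$ of $\Aut(X^m)=\Aut(X)\wr\mathsf S_m$.

\step{Step 1. A formula for $\Sigma(\La,M)$.}

A {\bf flag} $\cF$ of length $|\cF|=l\ge0$ is a sequence $J_0\subsetneq\dots\subsetneq J_l=\{1,\dots,m\}$. Consider the $G$-set of pairs $(\cF,\mathbf c)$ such that $\mathbf c=(c_i)\in\cC^m$, and $|c_i|$ is even exactly when $i\in J_0$. We claim that
$$\Sigma(\La,M)=\sum_{(\cF,\mathbf c)/G}(-1)^{|\cF|}\,[\Irr(G_{\cF,\mathbf c})]\,.$$

Let $H\le G$, and let $H_j$ be the stabilizer of a factor of $M$ in the $j$-th $H$-orbit of factors. Sending a $p$-subgroup of $M$ to the product of its projections is an equivariant and increasing retraction. Now $s(M,H)$ is the sum of the values $\mu(1,R)$ of the M\"obius function on the poset of $H$-invariant $p$-subgroups, and M\"obius functions are multiplicative on products. So $s(M,H)=\prod_js(S,H_j)=\prod_j(a_j-b_j)$, where $a_j$ and $b_j$ count the even and the odd $H_j$-invariant chains in $\cC$. On the other hand, the signed number of $H$-invariant flags beginning with a given $H$-invariant set $J_0$ is $(-1)^o$, where $o$ is the number of $H$-orbits outside $J_0$. Thus the signed number of $H$-fixed pairs is also $\prod_j(a_j-b_j)$, and the claim follows.

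\step{Step 2. Parametrization of the characters.}

The homogeneous units of $\La_M$ form a central extension of $M$. So there is a unique homomorphism $\rho$ from $X^m$ to this group that lifts $X^m\to M$. By uniqueness, $\hat g\rho(x)\hat g^{-1}=\rho(\alpha_g(x))$. The restriction of $\rho$ to the centre is a linear character $\lambda_1\times\dots\times\lambda_m$, and $A_M$ is the corresponding factor of $LX^m$.

Hence the $M$-orbits of pairs $(\mathbf c,\theta)$ with $\theta\in\Irr_L(M_{\mathbf c})$ correspond to the tuples $\mathbf u=(u_i)\in\cU^m$ in which $u_i$ lies over $\lambda_i$. Only such tuples will be considered. An element $g\in G$ acts on them through $(\alpha_g,\sigma_g|_E)$. If $(\mathbf c,\theta)$ represents $\mathbf u$ and $\cF$ is any flag, put
$$[\cF,\mathbf u]=[\Irr(G_{\cF,\mathbf c,\theta}|\theta)]\,.$$
By Step 1 and Lemma \ref{clifford}, $\Sigma(\La,M)=\sum(-1)^{|\cF|}[\cF,\mathbf u]$. The sum runs over the $G$-orbits of pairs with $u_i\in\cU_0\cup\cU_+$ for $i\in J_0$, and $u_i\in\cU_-$ for $i\notin J_0$.

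For such a pair, let $\mathbf u'$ be obtained by replacing each entry $u_i\in\cU_+$ by $u_i'$. We call these positions $i$ {\bf changed}. For $\mathbf v\in\cU^m$, let $J(\mathbf v)=\{i\mid v_i\in\cU_0\}$. Then $(\cF,\mathbf u)\mapsto(\cF,\mathbf u')$ is a $G$-equivariant bijection onto the set of pairs $(\cF,\mathbf v)$ with $\mathbf v\in(\cU_0\cup\cU_-)^m$ and $J(\mathbf v)\subseteq J_0$. In the next two steps we show that $[\cF,\mathbf u]=[\cF,\mathbf u']$.

\step{Step 3. An isomorphism of crossed products.}

Let $T$ be the common stabilizer of $(\cF,\mathbf u)$ and $(\cF,\mathbf u')$, and let $Y=T/M$. Form the $Y$-graded algebra $\bigoplus_{\mathbf c\in\cC^m}p_{\mathbf c}A_T$, where the $p_{\mathbf c}$ are orthogonal idempotents with sum $1$ and $\hat gp_{\mathbf c}=p_{g\mathbf c}\hat g$. Its identity component has the absolutely simple module
$$I=L\otimes_E(I_{u_1}\otimes\dots\otimes I_{u_m})\,,$$
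whose central idempotent $\epsilon$ is $T$-invariant. Let $\fA$ be the factor cut out by $\epsilon$, so that $\fA_1=\End_L(I)$, and let $\fB$ be as in Lemma \ref{bracket}.

If $(\mathbf c,\theta)$ represents $\mathbf u$, then $T_{\mathbf c}=G_{\cF,\mathbf c,\theta}$ and $p_{\mathbf c}\fA p_{\mathbf c}\cong A_{T_{\mathbf c}}e_\theta$. So the $\psi\in\Irr(T_{\mathbf c}|\theta)$ correspond to the simple $\bar\Q_p\otimes_K\fB$-modules $\xi$. Fields and Hasse invariants are preserved, and
$$\frac{|T_{\mathbf c}|}{\psi(1)}=\frac{|Y|}{\xi(1)}\prod_in(u_i),\qquad w_\psi(z)=\omega_\xi(\zeta)^*,$$
where $\zeta=\sum_{\mathbf b\in\cC^m}p_{\mathbf b}z_Tp_{\mathbf b}\,\epsilon\in\zent\fA=\zent\fB$. Define $I'$, $\epsilon'$, $\fB'$ and $\zeta'$ in the same way from $\mathbf u'$.

Let $g\in T$, and suppose that $\alpha_g$ sends the $i$-th factor to the $\pi(i)$-th by $\alpha_i\in\Aut(X)$. Every operator $t$ for $\hat g\epsilon$ has the form $a\,\sigma_g\otimes t_1\otimes\dots\otimes t_m$, followed by the permutation $\pi$ of the tensor factors. Here $a\in L^\times$, and $t_i\colon I_{u_i}\to I_{u_{\pi(i)}}$ is an $(\alpha_i,\sigma_g|_E)$-map. Let $t'$ be the operator for $\hat g\epsilon'$ obtained by replacing $t_i$ with $t_i'$ at the changed positions, which form a $T$-invariant set. By (ii), the map $t\mapsto t'$ is well defined and multiplicative, it commutes with scalars, and it matches the actions of $X^m$. By Lemma \ref{bracket},
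$$\Phi([\hat g\epsilon,t])=[\hat g\epsilon',t']$$
defines a graded isomorphism $\Phi\colon\fB\to\fB'$. In view of (i), it remains to compare $\Phi(\zeta)$ with $\zeta'$.

\step{Step 4. We have $\omega_\xi(\Phi(\zeta))^*=\omega_\xi(\zeta')^*$ for every simple module $\xi$ of $\bar\Q_p\otimes_K\fB'$.}

Let $h$ run over representatives of the $M$-classes in the support of $z_T$. Write $z_h=a_h\hat h$ with $a_h\in\cO$, and choose operators $t_h$ for $\hat h\epsilon$. They are linear, so $\hat h\epsilon=t_h[\hat h\epsilon,t_h]$, and the second factor centralizes $\fA_1$. Since $z$ is central, $\cent Mh$ fixes $\hat h$ and $t_h$. As in the proof of Lemma \ref{integral}, we get
$$\zeta=\sum_ha_h\,\omega(t_h)\,[\hat h\epsilon,t_h],\qquad\text{where}\quad\omega(t_h)=|M:\cent Mh|\frac{\tr(t_h)}{\dim I}\,.$$
The same holds for $\zeta'$, with the operators $t_h'$.

Write $t=t_h$ as in Step 3. For a cycle of $\pi$ of length $\ell$, choose a position $i$ in it, and let $t^{(i)}$ be the composite of the maps $t_j$ around the cycle, starting at $i$. Traces, dimensions and centralizers factor over the cycles, and we find
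$$\omega(t)=a\prod_{\text{cycles}}n(u_i)^{\ell-1}\omega(t^{(i)}),\qquad|t|=|a|\prod_{\text{cycles}}|t^{(i)}|\,.$$
By Lemma \ref{integral}, each factor of the first product has absolute value at most $|t^{(i)}|$. We compare it with the corresponding factor for $t'$. If $i$ is not changed, the two are equal. If $i$ is changed and $\ell=1$, their difference has absolute value less than $|t^{(i)}|$, by (iii). If $i$ is changed and $\ell>1$, both have absolute value less than $|t^{(i)}|$, because $p$ divides $n(u_i)$ and $n(u_i')$. Hence $|\omega(t_h)-\omega(t_h')|<|t_h|=|t_h'|$.

For homogeneous $b\in\fB'$, let $\|b\|$ be the $(\dim_K\fB')$-th root of the absolute value of the determinant of left multiplication by $b$. This is multiplicative and extends $|\cdot|$ on $L$. Taking the maximum over the components, we obtain a submultiplicative ultrametric norm on $\fB'$. A power of $\hat h$ lies in $\cO^\times$, so $\|[\hat h\epsilon',t_h']\|=|t_h'|^{-1}$. Therefore $\|\Phi(\zeta)-\zeta'\|<1$. The powers of this central element tend to zero, and the step follows.

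\step{Final step.}

We now have $\Sigma(\La,M)=\sum(-1)^{|\cF|}[\cF,\mathbf v]$, summed over the $G$-orbits of pairs with $\mathbf v\in(\cU_0\cup\cU_-)^m$ and $J(\mathbf v)\subseteq J_0$. Suppose that $J(\mathbf v)\ne\{1,\dots,m\}$. Delete $J_0$ from $\cF$ if $J_0=J(\mathbf v)$, and otherwise insert $J(\mathbf v)$ at the beginning. This is an equivariant involution that changes the sign. It does not change $[\cF,\mathbf v]$, since the stabilizer of $\mathbf v$ fixes $J(\mathbf v)$. The terms that survive have $\mathbf v\in\cU_0^m$ and $|\cF|=0$. These tuples are the elements of $\dz(M)$, and Lemma \ref{clifford} gives $\mathbf D(\La,M)$.
\end{proof}

\section{The reduction}\label{reduction}

The following lemma separates the chains that avoid a normal subgroup. It is a cancellation argument of a familiar kind (compare \cite{KR89} and \cite{Ro02}).

\begin{lem}\label{chains}
Let $N\le M\le G_0$, with $N$ and $M$ normal in $G$. Let $\mathcal E$ be the set of chains $b\in\cC(M)$ whose largest term $Q_b$ is elementary abelian with $Q_b\cap N=1$. (We include the empty chain, with $Q_b=1$.) Then
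$$\Sigma(\La,M)=\sum_{b\in\mathcal E/G}(-1)^{|b|}\,\Sigma(\La_{G_b},\cent N{Q_b})\,.$$
\end{lem}

\begin{proof}
Let $H\le G$. An $H$-invariant chain of elementary abelian subgroups of $M$ consists of an $H$-invariant $b\in\mathcal E$, followed by a chain in the poset of $H$-invariant elementary abelian subgroups $R\ge Q_b$ of $M$ with $R\cap N\neq1$. The maps $R\mapsto R\cap N$ and $R'\mapsto R'Q_b$ satisfy $(R\cap N)Q_b\le R$ and $R'Q_b\cap N=R'$. So this poset is homotopy equivalent to the poset of non-trivial $H$-invariant elementary abelian $p$-subgroups of $\cent N{Q_b}$. Hence $s(M,H)=\sum(-1)^{|b|}s(\cent N{Q_b},H)$, summed over the $H$-invariant $b\in\mathcal E$. As this holds for all $H$, the lemma follows.
\end{proof}

We can now prove our main result, in a form that is more general than Theorem A.

\begin{thm}\label{main}
Let $\La$ be a crossed order on $G$, and let $M\nor G$ with $M\le G_0$. Suppose that every non-abelian simple section of $M$ of order divisible by $p$ satisfies the inductive Dade--Turull condition for $p$. Then $\mathbf D(\La,M)$ holds.
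\end{thm}

\begin{proof}
We use induction on $|M|$, for all $G$ and $\La$ at once. By Lemma \ref{split}, we may assume that $\La$ is split.

\step{Step 1. We may assume that there is $N\nor G$ with $1<N<M$.}

Otherwise $M$ is trivial or minimal normal in $G$. If $M$ is a $p'$-group, then $\cC(M)$ consists of the empty chain and all of $\Irr(M)$ has defect zero, so there is nothing to prove. If $M$ is a non-trivial $p$-group, then $\Sigma(\La,M)=0$. Also $\dz(M)$ is empty, because $\theta(1)^2\le|M|$ for all $\theta\in\Irr(M)$. The remaining case is Theorem \ref{power}.

\step{Step 2. We have
$$\Sigma(\La,M)=\sum_{(b,\varphi)/G}(-1)^{|b|}\,[\Irr(G_{b,\varphi}|\varphi)]\,,$$
where $b\in\mathcal E$ and $\varphi\in\dz(\cent N{Q_b})$.}

Since $|\cent N{Q_b}|<|M|$, the statement $\mathbf D(\La_{G_b},\cent N{Q_b})$ holds by induction. Now use Lemmas \ref{chains} and \ref{clifford}.

\step{Step 3. We have $\Sigma(\La,M)=\sum_{\theta\in\dz(N)/G}\iota_\theta\,\Sigma(\La^\theta,M_\theta/N)$.}

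A chain $b\in\mathcal E$ is the same as a chain $c$ of elementary abelian subgroups of $M/N$, with largest term $P_c/N$ say, together with a complement $Q$ to $N$ in $P_c$. Moreover $|b|=|c|$ and $G_b=\norm{G_c}Q$. For each $c$ we apply Theorem \ref{dgn}, with $X=G_c$ and $P=P_c$, to the terms in Step 2. This gives
$$\Sigma(\La,M)=\sum_{(c,\theta)/G}(-1)^{|c|}\,[\Irr(G_{c,\theta}|\theta)]\,,$$
where $\theta\in\dz(N)$ is $P_c$-invariant. The last condition says that $c$ is a chain in $M_\theta/N$. Summing first over $c$ and using \eqref{transfer}, we obtain the step.

\step{Final step.}

The subgroup $M_\theta/N$ is normal in $G_\theta/N$, it acts trivially on $L$, and it is smaller than $M$. By induction,
$$\Sigma(\La^\theta,M_\theta/N)=[\Irr(G_\theta/N\,|\dz(M_\theta/N))]\,.$$
Step 3 and Lemma \ref{dzsum} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $K=\Q_p(\lambda)$, and let $\La$ be the quotient of $\cO_KG$ by the ideal generated by the elements $z-\lambda(z)$, for $z\in Z$. This is a crossed order on $G/Z$ with $L=K$ and $\bLa=k[G/Z]$. By Theorem \ref{main}, $\mathbf D(\La,G/Z)$ holds.

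The chains in $\cC(G/Z)$ are the $Z$-chains $c$, and the set $\Irr(G_c/Z)$ of $\La$ is $\Irr(G_c|\lambda)$. The first three entries of the type of $\psi$ give $\Q_p(\psi)$, $\inv(\psi)$, $d(\psi)$, and $r(\psi)$ modulo $p$ up to sign. The block of $\psi$ induces a block of $G$ (\cite[Lemma 3.2]{KR89}). The values of $w_\psi$ on the images of the class sums of $G$ are, by definition, those of the central character of this induced block. So the type determines that block.

Finally, a character on the right side of $\mathbf D(\La,G/Z)$ reduces to a block of defect zero of $G/Z$. Hence it lies in a block of $G$ with defect group $Z$ (\cite[Theorem 9.10]{Na98}), and not in $B$. The theorem follows by adding the coefficients of the relevant types.
\end{proof}

\section{Two families of simple groups}\label{examples}

We use the character tables of $\SL_2(q)$ and of $\Sz(q)$ (see \cite{Su62}), and those of $\SL_2(5)$ and $2^2.\Sz(8)$ in \cite{Atlas}.

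\begin{pro}\label{rankone}
The simple groups $\SL_2(q)$ and $\Sz(q)$, with $q=2^f$, satisfy the inductive Dade--Turull condition for $p=2$.
\end{pro}

\begin{proof}
Let $S$ be one of these groups, let $P$ be a Sylow $2$-subgroup, and let $N=\norm SP$. We have $\Aut(S)=S\rtimes\langle F\rangle$, where $F$ is a field automorphism of order $f$ that normalizes $P$. No outer automorphism centralizes $P$. The group $S$ has two $2$-blocks, the principal block and the Steinberg block, and $N$ has one. Also $X=S$, unless $X=\SL_2(5)$ or $X=2^2.\Sz(8)$. Let $\hat P$ and $\hat N$ be the preimages of $P$ and $N$ in $X$.

We take radical chains. Distinct Sylow $2$-subgroups intersect trivially, so they are the only non-trivial radical subgroups. Thus $\cU_+=\Irr(X)\setminus\cU_0$ and $\cU_-=\Irr(\hat N)$.

Let $\Delta=\langle F\rangle\times\Gal(E/\Q_2)$. For an irreducible character $\theta$ of an $F$-invariant subgroup of $X$, the semilinear intertwining maps of a module affording $\theta$ form an extension of $\Delta_\theta$ by $E^\times$. Let $\kappa(\theta)\in H^2(\Delta_\theta,E^\times)$ be its class. It is trivial if $\theta$ is linear. Suppose that $\eta$ is an irreducible character of a smaller $F$-invariant subgroup $J$, and that $\Delta_\theta$ fixes $\eta$. Taking determinants on $\Hom_J(\eta,\theta)$, we see that
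\begin{equation}\label{mult}
\text{the multiplicity $[\theta_J,\eta]$ annihilates $\kappa(\theta)\kappa(\eta)^{-1}$ on $\Delta_\theta$.}
\end{equation}

\step{Step 1. It suffices to find a $\Delta$-equivariant bijection $\theta\mapsto\theta'$ from $\cU_+$ onto $\cU_-$ that preserves central characters, $2$-parts of degrees, and $\kappa$.}

Condition (i) is then clear. Every $\gamma$-map has the form $xt$, where $x\in X$ and $t$ belongs to an element of $\Delta$, and $x$ is unique modulo $\zent X$. The equality of the classes $\kappa$ gives $t\mapsto t'$, and $(xt)'=xt'$ satisfies (ii).

We check (iii). If $\alpha$ is inner, we may take $t=t'=x\in X$. If $\cent S\alpha$ does not commute with $t$, then it does not commute with $t'$, and both traces are zero. Otherwise $\omega(t)^*$ and $\omega(t')^*$ are the values at a class sum of $S$ of the central characters of two blocks: the principal block of $S$, and the block induced from the principal block of $N$. These are equal by Brauer's third main theorem.

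Now let $\alpha$ be outer. Extending scalars and rescaling, we may assume that $t$ and $t'$ have finite order. We claim that $\omega(t)^*=\omega(t')^*=0$, and for each of them we may assume that the trace is not zero. The finite group generated by $X$ and $t$ acts irreducibly on $I_\theta$, and $\omega(t)$ is the value of the central character on the class sum of $t$. The block in question covers the principal block of the image of $X$, so a defect group contains the image of $\hat P$. No conjugate of $t$ centralizes this image, and so $\omega(t)^*=0$. Next, $\omega(t')$ is the value of the central character of $I_{\theta'}(P)$ on the sum of those conjugates of $t'$ that stabilize this summand. The image of $\hat P$ is a normal $2$-subgroup of the stabilizer, and none of these conjugates centralizes it. So $\omega(t')^*=0$.

\step{Step 2. Characters that are trivial on $\zent X$.}

Each of $S$ and $N$ has $q$ irreducible characters of odd degree. Their values lie in cyclotomic fields of odd conductor, and $\theta\circ F$ is the image of $\theta$ under the automorphism that squares the roots of unity of odd order. So $\Delta$ acts on both sets through the same homomorphism onto $\langle F\rangle$.

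The automorphism $F^j$ fixes $2^{\gcd(j,f)}$ of these characters of $N$, since $q-1$ of them are the characters of $N/P\cong\F_q^\times$. In $S$, it fixes all the classes of non-trivial $2$-elements and all the characters of even degree, and these are equal in number. By Brauer's permutation lemma, it fixes as many characters of odd degree as irreducible Brauer characters. By Steinberg's tensor product theorem, this number is also $2^{\gcd(j,f)}$. So there is a $\Delta$-equivariant bijection between the two sets.

Let $\eta$ be the $\Delta$-invariant character of $P/P'\cong\F_q$ given by $a\mapsto(-1)^{\operatorname{Tr}(a)}$. By the character tables, $\eta$ occurs exactly once in each non-linear character of odd degree of $S$ or $N$. By \eqref{mult}, $\kappa$ is trivial on both sets.

The Steinberg character lies in $\cU_0$. For $\Sz(q)$ there remain two characters of degree $(q-1)\sqrt{q/2}$. Their restrictions to $N$ are the two remaining irreducible characters of $N$. We match them by restriction, which preserves $\kappa$ by \eqref{mult}.

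\step{Step 3. Characters over $1\ne\lambda\in\Irr(\zent X)$.}

In both cases, the characters of $X$ over $\lambda$ vanish on the preimage of $P\setminus\{1\}$. Since $\cent Sx\le P$ for $1\ne x\in P$, it follows that $\hat P$ has a unique irreducible character $\eta$ over $\lambda$. Let $\hat\eta$ be its canonical extension to $\hat N$, which is fixed by $\Delta_\lambda$. Then $\Irr(\hat N|\lambda)$ consists of the characters $\hat\eta\mu$ with $\mu\in\Irr(N/P)$, and $\kappa(\hat\eta\mu)$ is the restriction of $\kappa(\hat\eta)$.

Let $X=\SL_2(5)$. The characters in $\cU_+$ over $\lambda$ have degrees $2$, $2$ and $6$. Both $F$ and the Frobenius automorphism interchange the first two, and the inertia group fixes them. The same is true of the two non-trivial $\mu$. This gives the bijection. Each of the three characters contains $\hat\eta$ exactly once, so $\kappa$ is preserved by \eqref{mult}.

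Let $X=2^2.\Sz(8)$. Here $F$ permutes the three choices of $\lambda$ transitively, so $\Delta_\lambda=\Gal(E/\Q_2)$ and $\kappa$ is a Brauer class. Moreover $\eta(1)=8$. Over $\lambda$, the set $\cU_+$ contains three characters of degree $40$, three of degree $56$, and a rational one of degree $104$. Each triple is a Galois orbit whose field of values over $\Q_2$ is the unramified cubic extension. The Galois group acts in the same way on the seven characters $\mu$, and this gives the bijection. All the characters involved contain $\eta$ with odd multiplicity, and Schur indices over $\Q_2$ are at most $2$ (\cite{Ya74}). By \eqref{mult}, $\kappa(\theta)=\kappa(\eta)=\kappa(\theta')$ on $\Delta_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary B]
A non-abelian simple section of $G$ is a section of a composition factor. By the subgroup theorems of Dickson and Suzuki, the non-abelian simple sections of $\SL_2(2^f)$ and $\Sz(2^f)$ belong to the same two families. So Theorem A applies, by Proposition \ref{rankone}. The last statement holds because the Suzuki groups are the only non-abelian simple groups of order prime to $3$.
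\end{proof}

\end{document}
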